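# Median Orders, Random Profiles and the Probability of an Acyclic Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ voters rank $m$ alternatives independently and uniformly at random. We determine, up to an absolute constant in the exponent, the probability that their majority relation has no cycle. For every $n\ge3$ and all sufficiently large $m$, it equals
$$\exp\big(-\Theta(\sqrt n\,m\log m)\big).$$
Earlier results confine the coefficient of $m\log m$ only to a range from order $1/n$ to order $n$.

The proof is phrased in terms of median orders, a notion that underlies the work of Puppe and Slinko on Condorcet domains. Treating the median as an additional coordinate turns acyclicity into a condition on pairs of alternatives.

As a corollary, the largest transitive subtournament of a random $n$-voter majority tournament on $N$ vertices has $N^{\Theta(1/\sqrt n)}$ vertices. This improves the Ramsey bound $N^{O(\log\log n/\log n)}$ of Milans, Schreiber and West.

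**JEL Classification:** D71

**Keywords:** Condorcet paradox, impartial culture, median order, betweenness, majority tournaments.

## 1 Introduction

How often majority voting is free of cycles is one of the oldest quantitative questions of social choice theory. The standard model is the *impartial culture*, in which $n$ voters draw independent uniform orders on $m$ alternatives. Let $P(m,n)$ be the probability that their majority relation is acyclic. This probability and that of a Condorcet winner have been studied since Garman and Kamien (1968), Niemi and Weisberg (1968) and DeMeyer and Plott (1970); see Gehrlein (2006) for a survey.

For many alternatives, two neighbouring problems have been solved. Mossel (2010) showed that the probability of a transitive majority is $\exp(-\Theta(m^{5/3}))$ if the number of voters is first sent to infinity. Sauermann (2022) found the asymptotic probability of a Condorcet winner for a fixed odd number of voters. To our knowledge, the order of $\log P(m,n)$ for a fixed electorate, including its dependence on $n$, has remained open.

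The closest result we know is a theorem of Gunby and Pálvölgyi (2019) on pattern avoidance. Write $P(m,n)=m^{-cm}$. For odd $n$, their theorem implies
$$\frac1{n-1}-o(1)\ \le\ c\ \le\ \frac{n-1}{4}+o(1)\qquad(m\to\infty).$$
This settles the case of three voters, but does not decide whether $c$ grows or shrinks with $n$. The present paper shows that $c$ has order $\sqrt n$.

Our median terminology comes from Puppe and Slinko (2015), who build on Nehring and Puppe (2007). Their analysis rests on the fact that a transitive majority relation is a *median* for the betweenness relation of Kemeny (1959). They use it to describe the domains on which every profile has a median. We count the profiles that have one.

To construct many such profiles, we fix the median and arrange the voters in pairs, so that the median lies almost between the members of each pair. To show that there are not many more, we attach to each alternative its rank in the median. Acyclic profiles then give independent sets in a graph.

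The square root has an informal explanation. If each alternative may be placed anywhere in a region of volume $m^{-v}$, then about $n/v$ voters behave randomly on some large group of alternatives. The other voters must outvote them by a margin of order $n/v$. Such a margin, in turn, requires regions of volume $m^{-\Omega(n/v)}$. Hence $v$ is at least of order $n/v$.

Our analysis also bears on a Ramsey problem. For odd $n$, how large a transitive subtournament must every $n$-voter majority tournament on $N$ vertices contain? Milans, Schreiber and West (2011) gave examples with none larger than $N^{O(\log\log n/\log n)}$. Shapira and Yuster proved the lower bound $N^{\Omega(1/n)}$ and raised the question for random profiles. We show that the answer for random profiles is $N^{\Theta(1/\sqrt n)}$. In particular, the worst-case exponent decays polynomially in $n$.

Section 2 introduces median orders and states the main theorem. Sections 3 and 4 prove the lower and the upper bound. Section 5 treats majority tournaments and Condorcet domains. An appendix contains the proofs of two lemmas, including the central Lemma 4.2.

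## 2 Acyclic Profiles as the Profiles with a Median Order

In this section we restate acyclicity in terms of medians and formulate our result. The material of the first two subsections is elementary.

### 2.1 Median Orders

A *profile* is a list of $n$ linear orders on a set of $m$ alternatives. Its *majority relation* puts $a$ above $b$ if more than $n/2$ voters do. For odd $n$ this relation is a tournament, and it is acyclic exactly when it is transitive.

An order is *between* the orders of a coalition if it respects every comparison on which that coalition is unanimous. A *median order* of a profile is a linear order that is between the orders of every coalition of more than $n/2$ voters. For three voters, this is the median used by Puppe and Slinko.

**Observation.** *A profile has a median order if and only if its majority relation is acyclic.*

**Proof.** By definition, the median orders are the linear orders containing the majority relation. A relation on a finite set is contained in a linear order if and only if it is acyclic. $\square$

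Whether a *given* order is a median can be checked one pair of alternatives at a time. Both halves of our proof rely on this.

### 2.2 Utility Vectors and Boxes

Give each alternative an independent uniform point of $[0,1)^n$, and let voter $i$ prefer points with larger $i$th coordinate. This generates the impartial culture. A point $x$ *beats* a point $y$ if $x_i>y_i$ for more than $n/2$ indices $i$.

A *grid* is obtained by cutting the $i$th axis into $q_i\ge1$ equal half-open intervals, for each $i$. Its *boxes* are the products of these intervals, and all have volume $1/(q_1\cdots q_n)$.

For boxes $Q,Q'$ of one grid, let $K(Q,Q')$ be the set of coordinates in which their intervals coincide. Define the *margin*
$$\sigma(Q,Q')=\#\{i: Q'_i\text{ lies above }Q_i\}-\#\{i:Q'_i\text{ lies below }Q_i\}.$$

### 2.3 The Main Theorem

Throughout, $n$ is fixed, and "sufficiently large" may depend on $n$. No attempt is made to optimize the constants.

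**Theorem 1.** *For every $n\ge3$ and all sufficiently large $m$,*
$$m^{-14\sqrt n\,m}\ \le\ P(m,n)\ \le\ m^{-(\sqrt n/400-1)\,m}.$$

The upper bound is informative only for large $n$. The remaining values of $n$ are covered by the following known result, which we state in the language of profiles. A profile *contains* another profile with the same voters if some restriction of the first equals the second after renaming the alternatives.

**Theorem 2 (Gunby and Pálvölgyi, 2019).** *Fix a profile of $n\ge3$ voters on at least two alternatives. There are constants $C_1,C_2>0$ such that the probability that a random profile on $m$ alternatives does not contain it lies between $C_1^m m^{-m/(n-1)}$ and $C_2^m m^{-m/(n-1)}$.*

**Corollary 2.1.** *There is an absolute constant $c_0>0$ such that, for every $n\ge3$ and all sufficiently large $m$,*
$$m^{-14\sqrt n\,m}\le P(m,n)\le m^{-c_0\sqrt n\,m}.$$

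**Proof.** For $n\ge800^2$ we have $\sqrt n/400-1\ge\sqrt n/800$, and Theorem 1 applies. For each of the finitely many smaller $n$, apply Theorem 2 to the profile consisting of the $n$ cyclic shifts of an order on $n$ alternatives. That profile has a majority cycle, so no acyclic profile contains it. $\square$

Theorem 2 is not used in the proof of Theorem 1.

## 3 Constructing Many Profiles with a Prescribed Median

Call boxes $Q_1,\dots,Q_M$ a *majority chain* if every point of $Q_b$ beats every point of $Q_a$ whenever $a<b$. Any choice of one point from each box gives a profile with the same median order. We therefore look for long majority chains of large boxes.

**Example 1 (Unanimity).** The $M$ cubes of side $1/M$ along the diagonal form a majority chain. Each has volume $M^{-n}$.

To do better, we let a small group of voters decide each comparison, while nearly all other voters cancel in pairs. Cancelling pairs go back to McGarvey (1953).

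**Proposition 3.1.** *For every $n\ge3$ and all sufficiently large $M$, there is a majority chain of $M$ boxes, each of volume at least $M^{-13.5\sqrt n}$.*

**Proof.** For $n\le5$, use Example 1. Otherwise put $k=\lfloor n/2\rfloor$, and let $d\ge1$ be the largest integer with $d(2d+1)\le k$.

Form $k$ disjoint pairs of voters. Assign to pair $j$ a *level* $\ell(j)\in\{1,\dots,d\}$ so that each level is used at least $2d+1$ times. Let $p=\lceil M^{1/d}\rceil$. As $M$ is large, we may assume $p>2^k$. We construct one box for each word $a=a_1\cdots a_d$ over $\{0,\dots,p-1\}$, and order the words lexicographically.

For each $j$, choose a function $h_j$ from the words of length at most $d$ to $\{0,\dots,p-1\}$, with all values independent and uniform. Write $\ell=\ell(j)$ and $a_{<\ell}=a_1\cdots a_{\ell-1}$. The two voters of pair $j$ give the word $a$ the scores
$$\big(h_j(a_{<\ell}),\ a_\ell,\ h_j(a)\big)\quad\text{and}\quad\big(p-1-h_j(a_{<\ell}),\ a_\ell,\ p-1-h_j(a)\big),$$
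read as three-digit numbers in base $p$. A score $s$ specifies the interval $[s/p^3,(s+1)/p^3)$. If $n$ is odd, the unpaired voter uses the whole interval $[0,1)$. This defines a box $Q_a$ of volume $p^{-6k}$.

Let $a<b$ first differ in position $e$, so that $a_e<b_e$. For each pair $j$ there are three cases.

- If $\ell(j)=e$, both voters give $b$ the higher score.
- If $\ell(j)>e$, the prefixes $a_{<\ell}$ and $b_{<\ell}$ differ. Exactly one voter gives $b$ the higher score, unless $h_j(a_{<\ell})=h_j(b_{<\ell})$.
- If $\ell(j)<e$, the first two digits of the scores of $a$ and $b$ agree. Exactly one voter gives $b$ the higher score, unless $h_j(a)=h_j(b)$.

Say that pair $j$ *fails* if the stated exception occurs. For fixed $a$ and $b$, the failures are independent, and each has probability at most $1/p$. Hence the probability that some $a<b$ has more than $2d$ failures is at most
$$p^{2d}\cdot2^k\cdot p^{-2d-1}<1.$$
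Fix functions $h_j$ for which this does not happen. For all $a<b$, at least $k+(2d+1)-2d=k+1>n/2$ voters then give $b$ the higher score. So the $p^d\ge M$ boxes form a majority chain, and we keep the first $M$.

By the choice of $d$, we have $k<(d+1)(2d+3)\le10d^2$. Thus $6k/d<6\sqrt{5n}<13.5\sqrt n$. Since $p\le2M^{1/d}$, the volume $p^{-6k}$ is at least $M^{-13.5\sqrt n}$ for large $M$. $\square$

**Proof of the lower bound in Theorem 1.** Take $M=m$. With probability at least $m^{-13.5\sqrt n\,m}$, the $a$th alternative lies in the $a$th box for every $a$. The majority relation is then a linear order. $\square$

## 4 Median Orders and the Conflict Graph

We turn to the upper bound. Subsection 4.1 reduces it to a statement about the edges of a graph. Subsection 4.2 states two lemmas, from which Subsection 4.3 deduces that statement.

### 4.1 Every Median Order Gives an Independent Set

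Let $V=\{1,\dots,m\}\times[0,1)^n$, with the uniform probability measure $\lambda$. The first coordinate, called the *label*, is a proposed position in the median order. All subsets of $V$ considered below are Borel sets.

Two points of $V$ *conflict* if their labels are equal, or if the utility vector with the smaller label beats the other one. The *conflict density* of a set $A$ of positive measure is the probability that two independent uniform points of $A$ conflict.

Draw $m$ independent points of $V$. No two of them conflict exactly when their labels define a median order for their utility vectors. By the Observation,
$$P(m,n)\le m^m\cdot\Pr(\text{no two of the }m\text{ points conflict}).\tag{4.1}$$

The next lemma is a form of the container argument of Kleitman and Winston (1982).

**Lemma 4.1.** *Let $0<\mu,\rho<1$, and suppose that every $A\subseteq V$ with $\lambda(A)\ge\mu$ has conflict density at least $\rho$. If $r=\lceil(2/\rho)\ln(1/\mu)\rceil\le m$, then*
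$$P(m,n)\le m^m(m+1)^r\mu^{m-r}.$$

**Proof.** Given a sample without conflicts, start with $A=V$ and repeat the following step while $\lambda(A)\ge\mu$.

Let $H$ consist of the points of $A$ that conflict with at least a fraction $\rho/2$ of $A$. The hypothesis gives $\lambda(H)\ge(\rho/2)\lambda(A)$. If $H$ contains a sample point, select the one of least index, and delete from $A$ all points that conflict with it, including the point itself. Otherwise, delete $H$ from $A$.

Each step multiplies $\lambda(A)$ by at most $1-\rho/2$, so there are at most $r$ steps. All unselected sample points remain in $A$ throughout.

Record for each step the selected index, or a blank, and pad the record with blanks to length $r$. There are at most $(m+1)^r$ records. The record and the values of the selected points determine the final set, which has measure less than $\mu$.

Fix a record and condition on the values of the points it names. The other points, at least $m-r$ in number, are independent and must all lie in the final set. This has probability at most $\mu^{m-r}$. Sum over the records and use (4.1). $\square$

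### 4.2 Ties Must Be Outweighed

The following lemma is the source of the square root. It says that boxes whose margins outweigh their ties must be small.

**Lemma 4.2.** *Let $n\ge7$ and let $M$ be sufficiently large. Suppose that $Q_1,\dots,Q_M$ are boxes of one grid, and that*
$$\sigma(Q_a,Q_b)\ge\tfrac14|K(Q_a,Q_b)|\qquad\text{for all }a<b.\tag{4.2}$$
*Then their common volume is at most $M^{-\sqrt n/5}$.*

To verify (4.2), we need to turn most tied coordinates against the median.

**Lemma 4.3.** *Let $\kappa\ge1$, and let $G,H\subseteq\{0,\dots,7\}^\kappa$ each have at least $e^{-\kappa/32}8^\kappa$ elements. Then there are $g\in G$ and $h\in H$ with $g_i>h_i$ for at least $5\kappa/8$ indices $i$.*

Both lemmas are proved in the appendix.

### 4.3 Every Large Set Contains Many Conflicts

**Proposition 4.1.** *Let $n\ge7$, let $m$ be sufficiently large, and put*
$$\mu=m^{-\sqrt n/360},\qquad\rho=m^{-0.99}.$$
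*Then every $A\subseteq V$ with $\lambda(A)\ge\mu$ has conflict density at least $\rho$.*

**Proof.** Suppose that $A$ is a counterexample. We extract from it a sequence of boxes that contradicts Lemma 4.2.

*Step 1: cutting $A$ into pieces.* A *cell* is a set $\{s\}\times Q$, where $s$ is a label and $Q$ is a box of some grid in which every $q_i$ is a power of $8$. Start with $A'=A$. While $\lambda(A')\ge\lambda(A)/2$, choose a cell $C=\{s\}\times Q$ that maximizes
$$\frac{\lambda(A'\cap C)}{\lambda(C)}\cdot\operatorname{vol}(Q)^{1/70}.\tag{4.3}$$
Call $B=A'\cap C$ a *piece*, and remove it from $A'$.

Some cell with $Q=[0,1)^n$ gives (4.3) a value of at least $\mu/2$. Every cell with such a value satisfies
$$\operatorname{vol}(Q)\ge(\mu/2)^{70}.\tag{4.4}$$
Only finitely many cells satisfy (4.4), so the maximum exists. No cell is chosen twice, so the procedure ends. The pieces are disjoint and cover at least half of $A$.

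Let $B$ be a piece with box $Q$, and let $K$ be any set of coordinates. Cut $Q$ into eight equal parts along each coordinate in $K$. The resulting sub-boxes are indexed by words in $\{0,\dots,7\}^K$. By the maximality of (4.3), the density of $B$ in a sub-box is at most $8^{|K|/70}$ times its density in $Q$. Therefore
$$\text{each word accounts for at most a fraction }8^{-(69/70)|K|}\text{ of }B.\tag{4.5}$$

*Step 2: choosing compatible pieces.* By (4.4), the number $S$ of grids in use is $O((\log m)^n)$. The pieces belonging to one of these grids have a union $A^*$ of measure at least $\lambda(A)/(2S)$. The conflict density of $A^*$ is at most $4S^2\rho$.

Put $\eta=10^{-3}8^{-n}$. Call two pieces *incompatible* if independent uniform points, one from each, conflict with probability at least $\eta^2$. Pieces with the same label are incompatible. In particular, every piece is incompatible with itself.

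Let $M=\lceil m^{0.98}\rceil$. Draw $2M$ pieces of $A^*$ independently, with probabilities proportional to their measures. By Markov's inequality, two draws are incompatible with probability at most $4S^2\rho/\eta^2$. So the expected number of incompatible pairs of draws is at most
$$2M^2\cdot4S^2\rho/\eta^2\le M$$
for large $m$. Fix an outcome with at most $M$ such pairs, and discard one draw from each.

At least $M$ pairwise compatible pieces remain, and their labels are distinct. List $M$ of them as $B_1,\dots,B_M$ in increasing order of label, and let $Q_1,\dots,Q_M$ be their boxes.

*Step 3: the boxes satisfy (4.2).* Fix $a<b$. Write $K=K(Q_a,Q_b)$, $\kappa=|K|$ and $\sigma=\sigma(Q_a,Q_b)$, and suppose that $\sigma<\kappa/4$. The interval of $Q_a$ lies above that of $Q_b$ in exactly $(n-\kappa-\sigma)/2$ coordinates.

If $\kappa=0$, this number exceeds $n/2$. Then every point of $B_a$ conflicts with every point of $B_b$, which contradicts compatibility.

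Now let $\kappa\ge1$. Call a word in $\{0,\dots,7\}^K$ *heavy* for a piece if it accounts for at least a fraction $\eta$ of that piece. The other words together account for at most $10^{-3}$. By (4.5), each piece has at least
$$0.999\cdot8^{(69/70)\kappa}\ \ge\ e^{-\kappa/32}8^\kappa$$
heavy words, since $(\ln8)/70-\ln0.999<1/32$.

Lemma 4.3 gives a heavy word $g$ for $B_a$ and a heavy word $h$ for $B_b$ with $g_i>h_i$ in at least $5\kappa/8$ coordinates. Take any utility vector $x$ from the part of $B_a$ indexed by $g$, and any $y$ from the part of $B_b$ indexed by $h$. The number of coordinates with $x_i>y_i$ is at least
$$\frac{n-\kappa-\sigma}{2}+\frac{5\kappa}{8}=\frac n2+\frac12\Big(\frac\kappa4-\sigma\Big)>\frac n2.$$
All these pairs conflict, and they have total probability at least $\eta^2$. This again contradicts compatibility, and (4.2) follows.

*Step 4: comparing volumes.* Lemma 4.2 and (4.4) give
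$$2^{-70}m^{-(70/360)\sqrt n}\le M^{-\sqrt n/5}\le m^{-0.196\sqrt n}.$$
As $70/360<0.196$, this is false for large $m$. $\square$

**Proof of the upper bound in Theorem 1.** For $n<7$ the bound exceeds $1$. For $n\ge7$, apply Lemma 4.1 with $\mu$ and $\rho$ as in Proposition 4.1. Then $r=O(m^{0.99}\log m)=o(m)$, so
$$P(m,n)\le m^{(1-\sqrt n/360+o(1))m}\le m^{-(\sqrt n/400-1)m}$$
for large $m$. $\square$

**Relation to the literature.** Step 1 adapts to boxes the density-restoring partitions of Göös, Pitassi and Watson (2017). Property (4.5) is a spread condition of the kind used by Alweiss, Lovett, Wu and Zhang (2021). What matters here is that (4.5) holds for all $K$ at once, because the set of tied voters varies with the pair of pieces.

## 5 Majority Tournaments and Condorcet Domains Revisited

We now apply our bounds to large acyclic sets of alternatives. We then compare acyclic profiles with profiles drawn from Condorcet domains.

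### 5.1 Transitive Subtournaments

For a random profile of $n$ voters on $N$ alternatives, let $T(N,n)$ be the largest size of a set of alternatives on which the majority relation is acyclic.

**Theorem 3.** *For every $n\ge3$, with probability tending to $1$ as $N\to\infty$,*
$$N^{1/(14\sqrt n)}\le T(N,n)\le(3N)^{400/\sqrt n}.$$

**Proof.** Let $m=\lceil(3N)^{400/\sqrt n}\rceil$. By Theorem 1, the expected number of acyclic sets of size $m$ is at most
$$\binom Nm P(m,n)\le\big(eN\,m^{-\sqrt n/400}\big)^m\le(e/3)^m,$$
which tends to $0$. This proves the upper bound.

For the lower bound, apply Proposition 3.1 with $M=\lceil N^{1/(14\sqrt n)}\rceil$. The probability that some box of the chain contains no alternative is at most
$$M\exp\big(-NM^{-13.5\sqrt n}\big)=M\exp\big(-(1+o(1))N^{1/28}\big),$$
which also tends to $0$. One alternative from each box gives an acyclic set. $\square$

In particular, for odd $n$ and large $N$, there are $n$-voter majority tournaments on $N$ vertices whose transitive subtournaments all have $N^{O(1/\sqrt n)}$ vertices.

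**Remark.** Gowers and Long (2021) study sequences in $\{1,\dots,q\}^n$ in which every later term exceeds every earlier one in at least $s$ coordinates. Take $s=\lfloor n/2\rfloor+1$ and $n\ge7$. The corresponding boxes have volume $q^{-n}$ and satisfy $\sigma>|K|$. Lemma 4.2 therefore bounds the length by $q^{5\sqrt n}$ for large $q$. The construction in Proposition 3.1 gives length $\lfloor q^{1/3}\rfloor^d$, where $d=\Theta(\sqrt n)$. So at the majority threshold, the maximal length is $q^{\Theta(\sqrt n)}$.

### 5.2 Few Acyclic Profiles Come from Condorcet Domains

A *Condorcet domain* is a set of orders over which every profile has an acyclic majority relation. For a large fixed electorate, such domains account for almost none of the acyclic profiles.

**Corollary 5.1.** *Fix $n\ge8000$. Among the acyclic profiles on $m$ alternatives, the proportion whose orders lie in a common Condorcet domain tends to $0$ as $m\to\infty$.*

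**Proof.** Fix $\lfloor n/3\rfloor$ disjoint triples of voters. If the orders lie in a Condorcet domain, then each triple has an acyclic majority relation. By independence and Theorem 2, this has probability at most $m^{-(\lfloor n/3\rfloor/2-o(1))m}$. Since $\lfloor n/3\rfloor/2>14\sqrt n$, the lower bound of Theorem 1 completes the proof. $\square$

Two finer questions remain open. We do not know whether $-\log P(m,n)/(m\log m)$ converges for every $n$, or what the best constants in Corollary 2.1 are. Also, the worst-case exponent in the Ramsey problem is located only between orders $1/n$ and $1/\sqrt n$.

## Appendix: Remaining Proofs

The proof of Lemma 4.2 uses a classical identity, a limiting form of the symmetrization formula behind the Hall–Littlewood polynomials (Macdonald, 1995, Section III.1). We include its short proof.

**Lemma A.1.** *Let $u_1,\dots,u_L$ be independent and uniform in $[0,1)$. For every real $\theta$,*
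$$\mathbb E\prod_{a<b}\Big(1+\theta\,\frac{\operatorname{sign}(u_b-u_a)}{b-a}\Big)=1.$$

**Proof.** The polynomial
$$\sum_{\pi}\operatorname{sgn}(\pi)\prod_{i<j}\big(z_{\pi(j)}-z_{\pi(i)}+\theta\big),$$
where $\pi$ ranges over the permutations of $\{1,\dots,L\}$, is antisymmetric in $z_1,\dots,z_L$ and has degree at most $\binom L2$. It is therefore a constant multiple of $\prod_{i<j}(z_j-z_i)$. Comparing the terms of top degree shows that the constant is $L!$.

Divide by this product and set $z_a=a$. We obtain
$$\frac1{L!}\sum_\pi\prod_{i<j}\Big(1+\frac{\theta}{\pi(j)-\pi(i)}\Big)=1.$$
This is the assertion, with $\pi$ listing the indices in increasing order of $u$. $\square$

The identity tells us how much volume a given margin costs.

**Lemma A.2.** *Let $Q_1,\dots,Q_L$ be boxes of one grid, each of volume $w$. If $\sigma(Q_a,Q_b)\ge\tau\ge0$ for all $a<b$, then*
$$\ln(1/w)\ge0.9\,\tau(\ln L-1)-4n.$$

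**Proof.** For points $x(1),\dots,x(L)\in[0,1)^n$, put
$$W=\prod_{i=1}^n\prod_{a<b}\Big(1+0.9\,\frac{\operatorname{sign}(x_i(b)-x_i(a))}{b-a}\Big).$$
This function is positive. By Lemma A.1, applied to each coordinate, its integral is $1$.

Let $\mathbb E_Q$ denote expectation when the $x(a)$ are independent and uniform in the boxes $Q_a$. Restricting the integral to these boxes and using Jensen's inequality, we get
$$1\ge w^L\,\mathbb E_QW\ge w^L\exp(\mathbb E_Q\ln W).\tag{A.1}$$

For a pair $a<b$, each coordinate in $K(Q_a,Q_b)$ has expected sign $0$. So the expected sum of the $n$ signs is $\sigma(Q_a,Q_b)$. Since $\ln(1+y)\ge y-2y^2$ for $|y|\le0.9$, it follows that
$$\mathbb E_Q\ln W\ \ge\ 0.9\,\tau\sum_{a<b}\frac1{b-a}-2n\sum_{a<b}\frac1{(b-a)^2}.$$
The first sum equals $\sum_{j=1}^{L-1}(L-j)/j\ge L(\ln L-1)$, and the second is at most $2L$. Substitute these bounds into (A.1), take logarithms, and divide by $L$. $\square$

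**Proof of Lemma 4.2.** Suppose that the common volume $w$ exceeds $M^{-\sqrt n/5}$. Put $t=\lfloor\frac52\sqrt n\rfloor$. Since $n\ge7$, we have $2\sqrt n\le t\le n$. Let $I$ consist of $t$ coordinates with the smallest values of $q_i$. Then
$$\prod_{i\in I}q_i\le(1/w)^{t/n}\le M^{1/2}.$$
By the pigeonhole principle, some subsequence of $L\ge M^{1/2}$ boxes has the same intervals in all coordinates of $I$. By (4.2), all margins in this subsequence are at least $t/4\ge\sqrt n/2$. Lemma A.2 now gives
$$0.2\sqrt n\,\ln M>\ln(1/w)\ge0.225\sqrt n\,\ln M-0.45\sqrt n-4n.$$
This is false for large $M$. $\square$

**Proof of Lemma 4.3.** We use the bounded differences inequality (McDiarmid, 1989). It states that, if $F$ is a function of $\kappa$ independent variables and changing one variable changes $F$ by at most $1$, then
$$\Pr(F\le\mathbb EF-s)\le e^{-2s^2/\kappa}\qquad(s\ge0).$$

Let $z$ be a uniform word in $\{0,\dots,7\}^\kappa$, and let $F=\operatorname{dist}(z,H)$ be its Hamming distance from $H$. Taking $s=\mathbb EF$ gives
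$$e^{-\kappa/32}\le\Pr(F=0)\le e^{-2(\mathbb EF)^2/\kappa},$$
so $\mathbb EF\le\kappa/8$.

Let $z^+$ arise from $z$ by adding $1$ modulo $8$ in every coordinate. It is also uniform, so $\mathbb E\operatorname{dist}(z^+,G)\le\kappa/8$ in the same way. Finally, the expected number of coordinates with $z_i=7$ is $\kappa/8$. Hence some $z$ satisfies
$$\operatorname{dist}(z^+,G)+\operatorname{dist}(z,H)+\#\{i:z_i=7\}\le3\kappa/8.$$
Choose $g\in G$ nearest to $z^+$ and $h\in H$ nearest to $z$. Outside at most $3\kappa/8$ coordinates, we have $g_i=z_i+1>z_i=h_i$. $\square$

## References

Alweiss, R., S. Lovett, K. Wu and J. Zhang (2021). Improved bounds for the sunflower lemma. *Annals of Mathematics* 194.

DeMeyer, F. and C. Plott (1970). The probability of a cyclical majority. *Econometrica* 38.

Garman, M. and M. Kamien (1968). The paradox of voting: probability calculations. *Behavioral Science* 13.

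Gehrlein, W. (2006). *Condorcet's Paradox*. Springer.

Göös, M., T. Pitassi and T. Watson (2017). Query-to-communication lifting for BPP. *Proceedings of FOCS*.

Gowers, W. T. and J. Long (2021). The length of an $s$-increasing sequence of $r$-tuples. *Combinatorics, Probability and Computing* 30.

Gunby, B. and D. Pálvölgyi (2019). Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings. *European Journal of Combinatorics* 82.

Kemeny, J. (1959). Mathematics without numbers. *Daedalus* 88.

Kleitman, D. and K. Winston (1982). On the number of graphs without 4-cycles. *Discrete Mathematics* 41.

Macdonald, I. G. (1995). *Symmetric Functions and Hall Polynomials*, 2nd edition. Oxford University Press.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*. Cambridge University Press.

McGarvey, D. (1953). A theorem on the construction of voting paradoxes. *Econometrica* 21.

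Milans, K., D. Schreiber and D. West (2011). Acyclic sets in $k$-majority tournaments. *Electronic Journal of Combinatorics* 18.

Mossel, E. (2010). Gaussian bounds for noise correlation of functions. *Geometric and Functional Analysis* 19.

Nehring, K. and C. Puppe (2007). The structure of strategy-proof social choice, Part I. *Journal of Economic Theory* 135.

Niemi, R. and H. Weisberg (1968). A mathematical solution for the probability of the paradox of voting. *Behavioral Science* 13.

Puppe, C. and A. Slinko (2015). Condorcet domains, median graphs and the single-crossing property. arXiv:1507.08219.

Sauermann, L. (2022). On the probability of a Condorcet winner among a large number of alternatives. Preprint.

Shapira, A. and R. Yuster. On Ramsey properties of $k$-majority tournaments. Preprint.
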